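\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}\medskip}
\def\cO{{\cal O}}
\def\cW{{\cal W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{\bf Secant planes and K3 surfaces:\\
the curves in a primitive linear system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a K3 surface with $\Pic X={\bf Z}H$. We prove that the secant
planes of linear series on the smooth curves in $|H|$ always form a family
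of the expected dimension, also when contact orders are prescribed. A
$g^r_d$ with an $e$-secant $(e-f-1)$-plane occurs on one of these curves
if and only if $\rho(g,r,d)\ge 0$ and $\rho(g,r-e+f,d-e)\ge 0$. This
determines which secant planes occur on Brill--Noether general curves. It
also shows that every secant plane divisor in ${\cal M}_g$ has slope at
least $6+12/(g+1)$.
\end{abstract}

\section{Introduction}

The linear series on a general curve of genus $g$ are controlled by the
{\it Brill--Noether number} $\rho(g,r,d)=g-(r+1)(g-d+r)$ (cf.
\cite{ACGH}). The next question about a $g^r_d$ is whether it has an
{\it $e$-secant $(e-f-1)$-plane}, that is, a divisor of degree $e$ which
imposes at most $e-f$ conditions on it. The pairs formed by a series and
such a divisor are expected to depend on
$$
\sigma=\rho(g,r,d)+e-f(r+1-e+f)
$$
parameters.

Farkas \cite{F1} proved that this count is correct on a curve with general
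moduli. In particular, such a curve carries no pair when $\sigma<0$ (cf.
also Cotterill \cite{C1}). In \cite{F2} he extended the theorem to divisors
with prescribed multiplicities, generalizing work of Ungureanu \cite{U}.
Existence is studied by Coppens and Martens \cite{CM}, Farkas \cite{F1}, and
Cela and Lian \cite{CL2}. For $\sigma=-1$ one obtains loci in ${\cal M}_g$
of expected codimension one, whose classes and slopes were investigated by
Cotterill \cite{C2}.

The proofs in \cite{F1} and \cite{F2} use degenerations to all flag curves
at once, and they do not apply to special families of smooth curves. For
linear series alone, the model of such a family is due to Lazarsfeld
\cite{La}: the curves generating the Picard group of a K3 surface satisfy
the Brill--Noether theorem. These curves are special in other respects. For
instance, they lie on every divisor of small slope in ${\cal M}_g$
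\cite{FP}. This leads to the following problem.

\bigskip

\noindent
{\bf Problem:} {\it Does Lazarsfeld's theorem extend to secant planes?
Which secant planes occur on these curves, and which occur on
Brill--Noether general curves at all?}

\bigskip

We answer both questions. Let $X$ be a K3 surface with $\Pic X={\bf Z}H$
and $H^2=2g-2$. Theorem \ref{Main} states that the triples consisting of a
smooth curve in $|H|$, a $g^r_d$ on it, and an $e$-secant $(e-f-1)$-plane
form a variety of pure dimension $g+\sigma$, which is nonempty exactly when
$$
\rho(g,r,d)\ge 0 \qquad \hbox{and} \qquad \rho(g,r-e+f,d-e)\ge 0\,.
$$
There is no condition on $\sigma$, which can be arbitrarily negative. The
dimension statement holds for arbitrary multiplicities.

Hence both theorems of Farkas hold for a general curve in $|H|$ (Corollary
\ref{Cgen}), and we obtain them without degeneration. The two displayed
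inequalities are the only obstructions to secant planes on Brill--Noether
general curves (Corollary \ref{CBN}). Moreover, no divisor defined by a
secant or contact condition has slope less than $6+12/(g+1)$ (Corollary
\ref{Cslope}).

A secant plane gives a map between two stable sheaves on $X$. In Lemma
\ref{Lfin} we show that the two sheaves and the support of the cokernel
leave finitely many choices for the kernel. These data lie on an isotropic
subvariety of a symplectic variety (Proposition \ref{Piso}), and the
dimension follows (Proposition \ref{Pdim}). For existence, we restrict a
degeneracy class to disjoint real surfaces in $X$. This reduces the question
to the nonvanishing of a power of one special Schubert class (Lemma
\ref{Lschub} and Proposition \ref{Pex}).

The sheaves are those of Lazarsfeld and Mukai, and we use them as Markman
\cite{Ma} and Yoshioka \cite{Y} do. The closest earlier work on K3 surfaces
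known to us is that of Lelli-Chiesa \cite{LC}, who related such sheaves to
secant varieties. Bounding a dimension by isotropy is an idea of Mumford
\cite{Mum}.

\section{Recollections on secant planes}

We work over ${\bf C}$, with $g\ge 2$, and refer to \cite{ACGH} for linear
series. A $g^r_d$ on a smooth projective curve $C$ is a pair $(L,V)$ with
$\deg L=d$ and $V\subset H^0(L)$ of dimension $r+1$. Base points are
allowed. These pairs form a projective variety $G^r_d(C)$, which is nonempty
if $\rho(g,r,d)\ge 0$. We call $C$ {\it Brill--Noether general} if it has no
series with negative Brill--Noether number.

\begin{convention}\rm
We fix $r$, $d$, a sequence $\mu=(a_1,\ldots,a_n)$ of positive integers with
sum $e$, and an integer $f$ with $0\le f\le e$ and $e-f\le r$. We put
$$
b:=e-f\,,\qquad k:=r+1-b\ge 1\,,\qquad s:=g-d+r\,,
$$
and
\begin{equation}\label{rho}
\aligned
\rho&:=\rho(g,r,d)=g-(k+b)s\,,\\
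\rho'&:=\rho(g,k-1,d-e)=g-k(s+f)\,,\\
\sigma&:=\rho+n-kf=\rho'+n-bs\,.
\endaligned
\end{equation}
For points $q_1,\ldots,q_n$, not necessarily distinct, we write
$D=\sum a_iq_i$.
\end{convention}

\begin{definition}
The secant locus of $C$ is
$$
\Sigma(C):=\{(L,V,q_1,\ldots,q_n)\in G^r_d(C)\times C^n \ : \
\dim V(-D)\ge k\}\,,
$$
where $V(-D)=V\cap H^0(L(-D))$.
\end{definition}
For $\mu=(1^e)$ this is the variety of $e$-secant $(e-f-1)$-planes, with
ordered points. For other $\mu$, the divisors $D$ are the {\it generalized
de Jonqui\`eres divisors} of \cite{F2}.

Given a family of smooth curves over a smooth irreducible base $B$, let
$\Sigma(B)\to B$ be the relative secant locus. It is proper over $B$. Every
component of the relative $G^r_d$ has dimension at least $\dim B+\rho$, by
its determinantal construction. The secant condition says that the map
$V\to H^0(L|_D)$, between bundles of ranks $k+b$ and $f+b$, has rank at most
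$b$. Therefore every component $Z$ of $\Sigma(B)$ satisfies
\begin{equation}\label{low}
\dim Z\ge \dim B+\sigma\,.
\end{equation}

The locus $\Sigma(C)$ is nonempty if and only if there are points $q_i$ and
a line bundle $A$ of degree $d-e$ such that
\begin{equation}\label{crit}
h^0(A)\ge k\,,\qquad h^0(A(D))\ge r+1\,.
\end{equation}
The second inequality is equivalent to $h^0(K_C\otimes A^{-1}(-D))\ge s$.
So for $s\ge 1$, replacing $A$ by $K_C\otimes A^{-1}(-D)$ shows that
nonemptiness is invariant under the exchange
\begin{equation}\label{sym}
(k,b,\rho)\ \longleftrightarrow\ (s,f,\rho')\,.
\end{equation}

\section{Recollections on sheaves on K3 surfaces}

From here on, $X$ is a projective K3 surface with $\Pic X={\bf Z}H$, where
$H$ is ample and $H^2=2g-2$. We write $\cO=\cO_X$. The smooth curves in
$|H|$ form an open set $B$ of dimension $g$.

\begin{theorem}[\cite{La}]\label{TLa}
A general curve $C\in B$ satisfies the Petri condition. In particular,
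$G^r_d(C)$ has pure dimension $\rho(g,r,d)$ if this number is nonnegative,
and it is empty otherwise.
\end{theorem}

By a {\it stable sheaf} we mean a slope-stable torsion-free sheaf with
$c_1=H$. A torsion-free sheaf with $c_1=H$ is stable if and only if every
nonzero torsion-free quotient has $c_1=aH$ with $a\ge 1$. Equivalently,
every subsheaf of smaller rank has $c_1=aH$ with $a\le 0$. A stable sheaf
$E$ is simple, and $H^2(E)^*=\Hom(E,\cO)=0$. Stability depends only on the
double dual.

Let $M(m,t)$ be the moduli space of stable sheaves of rank $m\ge 1$ with
$\chi=m+t$. A universal sheaf exists \'etale locally on it. Two families of
stable sheaves over a reduced base $T$ with isomorphic fibres differ by a
line bundle from $T$ (cf. \cite[Ch.~4]{HL}).

Let $T$ be a smooth affine variety and ${\cal E}$ a $T$-flat sheaf on
$T\times X$. The class $\ch_2({\cal E})\in H^2(\Omega^2_{T\times X})$ has a
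K\"unneth component in $H^0(\Omega^2_T)\otimes H^2(\cO)$. After fixing
$H^2(\cO)\cong{\bf C}$, this is a 2-form $\tau({\cal E})$ on $T$. It is
additive in exact sequences and vanishes for bundles pulled back from $T$.
For the structure sheaf of the graph of a map $q:T\to X$ it equals
$q^*\omega_X$, where $\omega_X$ is a fixed symplectic form on $X$.

\begin{theorem}[\cite{Mu}, cf. {\cite[Ch.~10]{HL}}]\label{TMu}
If $M(m,t)$ is nonempty, then it is smooth of pure dimension $2(g-mt)$. It
has a symplectic form whose pullback under the classifying map of any family
${\cal E}$ is $\tau({\cal E})$.
\end{theorem}

The next two lemmas are standard (cf. \cite{La}, \cite{Ma}, \cite{Y},
\cite{LC}). We include the proofs because we need series with base points.

\begin{lemma}\label{Lsec}
(i) Let $G$ be a torsion-free sheaf of rank $j>0$ which is generically
generated by global sections. Then $c_1(G)=aH$ with $a\ge 0$. If $a=0$, then
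$G\cong\cO^j$.

\smallskip

\noindent
(ii) Let $E$ be stable of rank $m$, and let $W\subset H^0(E)$ have dimension
less than $m$. Then $W\otimes\cO\to E$ is injective and its cokernel, denoted
by $E/W$, is stable.
\end{lemma}
\proof
(i) Choosing $j$ general sections, we get $\cO^j\subset G\subset G^{**}$.
The determinant of this inclusion of bundles is a nonzero section of $aH$.
If $a=0$, it vanishes nowhere.

(ii) We may assume $W\ne 0$. Let $G$ be the saturation of the image. By
stability and (i), we have $G\cong\cO^j$. The space $W\subset H^0(G)$
generates $G$ generically, so $W=H^0(G)$ and $G=W\otimes\cO$. Thus $E/W$ is
torsion-free with $c_1=H$. It is stable because its quotients are quotients
of $E$.
\qed

Let $(L,V)$ be a linear series on $C\in B$. Serre duality on $X$ and on $C$
gives a functorial isomorphism
$\Ext^1_X(K_C\otimes L^{-1},\cO)\cong H^0(C,L)$. So $V$ defines an extension
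\begin{equation}\label{LM}
0\to V^*\otimes\cO\to E(L,V)\to K_C\otimes L^{-1}\to 0\,.
\end{equation}
We call $E(L,V)$ the {\it Lazarsfeld--Mukai sheaf}. Together with the
subspace $V^*$ of its sections, it determines $C$, $L$ and $V$.

\begin{lemma}\label{LLM}
(i) If $(L,V)$ is a $g^r_d$, then $E(L,V)\in M(r+1,s)$. If $V=H^0(L)$, then
$h^0(E(L,V))=r+1+s$ and $h^1(E(L,V))=0$.

\smallskip

\noindent
(ii) Let $U\subset V(-D)$ be a nonzero subspace and $W=U^\perp\subset V^*$.
There is an exact sequence
$$
0\to W\otimes\cO\to E(L,V)\to E(L(-D),U)\to \cO_D\to 0\,.
$$
\end{lemma}
\proof
(i) Put $E=E(L,V)$. By (\ref{LM}), $\Hom(E,\cO)=\ker(V\to H^0(L))=0$. Lemma
\ref{Lsec}(i) now shows that every nonzero torsion-free quotient of $E$ has
$c_1=aH$ with $a\ge 1$. The torsion of $E$ embeds in $K_C\otimes L^{-1}$. If
it were nonzero, it would have $c_1=H$, and the quotient by it would have
$c_1=0$. So $E$ is torsion-free and stable. The numerical assertions follow
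from (\ref{LM}) and $H^1(\cO)=0$.

(ii) Consider $E(L,U)$. By functoriality, it is the pushout of (\ref{LM})
along $V^*\to U^*$, so it equals $E/W$. It is also the pullback of the
extension defining $E(L(-D),U)$ along
$K_C\otimes L^{-1}\subset K_C\otimes L^{-1}(D)$.
\qed

By Lemma \ref{LLM}(i) and Theorem \ref{TMu}, {\it every} curve in $B$ is
Brill--Noether general. If $V$ generates $L$, then $E(L,V)$ is dual to the
kernel of $V\otimes\cO\to L$, hence locally free \cite{La}. If
$K_C\otimes L^{-1}$ is globally generated, then so is $E(L,V)$.

\section{Secant planes for the curves in $|H|$}

Lemma \ref{LLM}(ii) leads us to study exact sequences
\begin{equation}\label{seq}
0\to W\otimes\cO\to E\to F\to Q\to 0\,,
\end{equation}
where $E$ and $F$ are stable, $W\subset H^0(E)$, and $Q$ has finite length.

\begin{lemma}\label{Lfin}
Fix stable sheaves $E$, $F$ and a finite set $P\subset X$. Only finitely
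many subspaces $W\subset H^0(E)$ occur in a sequence (\ref{seq}) with $Q$
supported in $P$.
\end{lemma}
\proof
The dimension of $W$, the length of $Q$, and the moduli space $M$ containing
$E/W$ are determined by $E$ and $F$. Let $G$ be the Grassmannian of
subspaces of $H^0(E)$ of this dimension. Let $R$ be the closed subset of the
Quot scheme of $F$ formed by the quotients of this length supported in $P$.
We have morphisms $G\to M$ and $R\to M$, given by $W\mapsto E/W$ (Lemma
\ref{Lsec}(ii)) and by taking kernels. We must show that the projective
scheme $G\times_MR$ has finite image in $G$.

If not, there is a smooth connected projective curve $T\to G\times_MR$ whose
map to $G$ is nonconstant. The pullback $\cW$ of the tautological subbundle
then has $\deg\cW<0$. The two families of stable sheaves over $T$ differ by
a line bundle $N$. So on $T\times X$ we have an exact sequence
$$
0\to \cW\boxtimes\cO\to \cO_T\boxtimes E\to N\boxtimes F\to{\cal Q}\to 0\,,
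$$
with ${\cal Q}$ supported in $T\times P$. Comparing first Chern classes, we
get
\begin{equation}\label{deg}
\deg\cW+{\rm rank}(F)\cdot\deg N=0\,.
\end{equation}
Next, intersect the classes $\ch_2$ of the four terms with $H$. The first
two terms give $0$. So does ${\cal Q}$, because $\ch_2({\cal Q})$ is a
combination of the curves $T\times\{p\}$, $p\in P$. The remaining term gives
$(2g-2)\deg N$. Hence $\deg N=0$, and (\ref{deg}) contradicts $\deg\cW<0$.
\qed

\noindent
(The images of $G$ and $R$ lie in fibres of two different contractions of
$M$, the Brill--Noether contraction \cite{Ma} and the map to the Uhlenbeck
space \cite[Ch.~8]{HL}. The computation expresses that no curve is
contracted by both.)

\medskip

Below, to {\it shrink} an irreducible variety means to replace it by a
smooth affine variety mapping to it dominantly and quasi-finitely. All the
constructions of Section 3 can be made in flat families after shrinking the
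base.

\begin{proposition}\label{Piso}
Let an irreducible variety $T$ parametrize a family of sequences (\ref{seq})
with $E\in M(m,t)$ and $F\in M(m',t')$. Suppose that the cycle of $Q$ is
$\sum_{i=1}^\nu l_ip_i$, with fixed integers $l_i>0$ and morphisms
$p_i:T\to X$. Suppose also that each isomorphism class of data
$(E,W,p_1,\ldots,p_\nu)$ occurs on a subset of $T$ of dimension at most
$\delta$. Then
$$
\dim T\le (g-mt)+(g-m't')+\nu+\delta\,.
$$
\end{proposition}
\proof
Consider the classifying map
$$
\varphi:T\to M(m,t)\times M(m',t')\times X^\nu\,.
$$
By Lemma \ref{Lfin}, its fibres have dimension at most $\delta$.

Shrink $T$ so that the family of the sheaves $Q$ has a filtration whose
factors are the structure sheaves of the graphs of the $p_i$, the $i$th one
taken $l_i$ times. Let $\omega$ and $\omega'$ be the forms of Theorem
\ref{TMu} on the two moduli spaces. Additivity of $\tau$ gives
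$$
\varphi^*\Bigl(\omega-\omega'+\sum_{i=1}^\nu l_i\,{\rm pr}_i^*\omega_X\Bigr)=0\,.
$$
The form in parentheses is symplectic. So the image of $d\varphi$ is
isotropic at every point. By generic smoothness, $\varphi(T)$ has at most
half the dimension of the target.
\qed

\begin{proposition}\label{Pdim}
For any $\mu$, every component of $\Sigma(B)$ has dimension $g+\sigma$.
\end{proposition}
\proof
In view of (\ref{low}), we need only the upper bound. Consider the tuples
$(C,L,V,q_1,\ldots,q_n,U)$, where $U$ is a $k$-dimensional subspace of
$V(-D)$. They surject onto $\Sigma(B)$. Let $T$ be a component of the locus
of tuples with $h^0(L)=r+1+j$. Here $j\ge 0$ and $s+j=h^1(L)\ge 0$.

Apply Lemma \ref{LLM} to $U$ and the {\it complete} series $H^0(L)$. After
shrinking $T$, we get a family of sequences (\ref{seq}) with
$$
E\in M(k+b+j,\,s+j)\,,\qquad F\in M(k,\,s+f)\,,\qquad \dim W=b+j\,,
$$
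and with $Q$ of cycle $\sum a_iq_i$.

Fix $(E,W,q_1,\ldots,q_n)$. The space $H^0(E)/W$ has dimension $k+s+j$. Its
$k$-dimensional subspace $H^0(L)^*/W$ determines $C$, $L$ and $U$. The only
remaining choice is that of the $b$-dimensional subspace $V/U$ of the
$(b+j)$-dimensional space $H^0(L)/U$. So Proposition \ref{Piso} applies with
$\delta=k(s+j)+bj$. Using (\ref{rho}), we get
$$
\aligned
\dim T&\le g-(k+b+j)(s+j)+\rho'+n+k(s+j)+bj\\
&=g+\sigma-j(s+j)\ \le\ g+\sigma\,.
\endaligned
$$
This is the required bound.
\qed

We turn to existence. Following Lemma \ref{LLM}(ii) backwards, we look for a
space of sections of a bundle which becomes dependent at many points.

\begin{lemma}\label{Lschub}
Assume $b\ge 1$, $s\ge 0$ and $kf\le bs$. Let $E$ be a vector bundle on $X$
of rank $k+b$ with $c_1(E)=H$ and $h^0(E)=k+b+s$. Then there is a
$b$-dimensional subspace $W\subset H^0(E)$ such that $W\to E|_q$ is not
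injective for at least $e$ distinct points $q\in X$.
\end{lemma}
\proof
The intersection form on $H^2(X,{\bf Q})$ is nondegenerate and contains a
hyperbolic plane, so this space is spanned by isotropic vectors. Choose an
integral class $\gamma$ with $\gamma^2=0$ and $\gamma\cdot H\ne 0$. It is
represented by a connected closed oriented $C^\infty$ surface embedded in
$X$. The normal bundle of this surface has Euler number $0$ and is therefore
trivial. Parallel copies give {\it pairwise disjoint} surfaces
$\Gamma_1,\ldots,\Gamma_e$ of class $\gamma$.

Let $G=\Gr(b,H^0(E))$, with tautological subbundle $\cW$. Write
$S_i=c_i(-\cW)$ for the special Schubert classes. On $G\times X$ we have
\begin{equation}\label{chern}
c_{k+1}(E-\cW)=S_{k+1}+S_k\,H+S_{k-1}\,c_2(E)\,.
\end{equation}
Let $G_i\subset G$ be the set of those $W$ for which $W\to E|_q$ is
injective at every $q\in\Gamma_i$. It is open in the classical topology,
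since $\Gamma_i$ is compact. On $G_i\times\Gamma_i$ the quotient $E/\cW$ is
a bundle of rank $k$, so the class (\ref{chern}) vanishes there. Integrating
over $\Gamma_i$, we find that $(\gamma\cdot H)S_k$ restricts to zero on
$G_i$. Thus $S_k$ comes from $H^{2k}(G,G_i;{\bf Q})$. If the sets $G_i$
covered $G$, the relative cup product would give $S_k^e=0$.

However, $S_k^e\ne 0$. Indeed, the Schubert classes of $G$ are indexed by
the diagrams in the rectangle with $b$ rows of length $k+s$, and
$$
ke=kb+kf\le b(k+s)\,.
$$
Fill this rectangle row by row, adding $k$ boxes at a time. Each step adds a
horizontal strip, because $k\le k+s$. By the Pieri formula, the diagram
obtained after $e$ steps occurs in $S_k^e$ with positive coefficient.

So some $W$ lies in none of the $G_i$. It becomes dependent at a point of
each $\Gamma_i$, and these points are distinct.
\qed

\noindent
(For example, if $b=f=1$ and $s=k$, then $G={\bf P}^{2k}$ and $S_k^2$ is the
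class of a point. We get a section of a bundle of rank $k+1$ with two
zeros.)

\begin{proposition}\label{Pex}
Let $\mu=(1^e)$. If $\rho\ge 0$ and $\rho'\ge 0$, then $\Sigma(B)$ is
nonempty.
\end{proposition}
\proof
Two cases hold on every curve. If $s\le 0$, take $A$ of degree $d-e$ with
$h^0(A)\ge k$. Then (\ref{crit}) holds for every $D$, by Riemann--Roch. If
$k=1$, then $\rho'=d-e\ge 0$, and we take for $D$ a part of a divisor of any
$g^r_d$. By the symmetry (\ref{sym}), we may now assume
$$
k\ge 2\,,\qquad s\ge 2\,,\qquad kf\le bs\,.
$$
In particular $b\ge 1$.

\smallskip

{\it Step 1: a family of bundles.}
Take a general curve in $B$ and a general $g^r_d$ on it. By Theorem
\ref{TLa}, this series is complete, and neither it nor its residual has a
base point. Indeed, the three excluded loci have codimension at least $s+1$,
$r$ and $s-1$. Its Lazarsfeld--Mukai sheaf is locally free and globally
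generated, with $h^1=0$. These conditions together are open. So there is a
smooth variety of dimension $2\rho$, \'etale over $M(r+1,s)$, which
parametrizes bundles $E$ with these properties.

Let $Y$ be the variety of tuples $(E,W,q_1,\ldots,q_e)$ such that $E$ is in
this family, $W\in\Gr(b,H^0(E))$, the points $q_i\in X$ are distinct, and no
map $W\to E|_{q_i}$ is injective. By Lemma \ref{Lschub}, $Y$ is nonempty.
Each point imposes a determinantal condition of codimension at most $k+1$.
So a component $Y_0$ of $Y$ satisfies
\begin{equation}\label{Ylow}
\dim Y_0\ge 2\rho+b(k+s)+2e-e(k+1)=\rho+\rho'+e\,.
\end{equation}

{\it Step 2: the singularities of $E/W$.}
At a general point of $Y_0$, put $E'=E/W$ and $F=(E')^{**}$. Both are stable
of rank $k$ by Lemma \ref{Lsec}(ii). Let $l$ be the length of $F/E'$ and
$\nu$ the number of points in its support. The sheaf $E'$ is not locally
free at the $q_i$, so $e\le\nu\le l$. We have $F\in M(k,\,s-b+l)$.

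Shrink $Y_0$ so that the sheaves $F$ form a family and the $\nu$ points are
labelled, with constant multiplicities. Proposition \ref{Piso} applies with
$\delta=0$ and gives
$$
\dim Y_0\le\rho+\rho'-k(l-e)+\nu\le\rho+\rho'+e-(k-1)(l-e)\,.
$$
Since $k\ge 2$, comparison with (\ref{Ylow}) yields $l=e$. Hence
$$
F/E'\cong{\bf C}_{q_1}\oplus\cdots\oplus{\bf C}_{q_e}\,.
$$

{\it Step 3: the curve.}
The sheaf $E'$ is generated by $H^0(E)/W$. Take $k$ general elements of this
space, and let $C\in|H|$ be the zero scheme of the determinant of
$\cO^k\to E'\subset F$. Away from the $q_i$, the sheaf $E'$ is a globally
generated bundle, so $C$ is smooth there by generic transversality.

Near $q_i$, choose a frame $u_1,\ldots,u_k$ of $F$ in which
$E'=\cO^{k-1}\oplus{\mathfrak m}$, where ${\mathfrak m}$ is the ideal of
$q_i$. Let $x\in{\mathfrak m}\setminus{\mathfrak m}^2$. There are elements
of $H^0(E)/W$ congruent to $u_1,\ldots,u_{k-1},xu_k$ modulo
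${\mathfrak m}E'$. Their determinant is congruent to $x$ modulo
${\mathfrak m}^2$. So for a general choice, $C$ is smooth at $q_i$ as well.

Thus $C\in B$, and $F/\cO^k$ is a line bundle on $C$, which we write as
$K_C\otimes A^{-1}$. With $D=q_1+\cdots+q_e$, we have exact sequences
$$
\aligned
&0\to\cO^k\to F\to K_C\otimes A^{-1}\to 0\,,\\
&0\to\cO^{r+1}\to E\to K_C\otimes A^{-1}(-D)\to 0\,.
\endaligned
$$
The value of $\chi(E)$ gives $\deg A(D)=d$. Since $H^2(F)=H^2(E)=0$, the
cohomology sequences and Serre duality give $h^0(A)\ge k$ and
$h^0(A(D))\ge r+1$. This is (\ref{crit}).
\qed

Conversely, a point of $\Sigma(B)$ gives a $g^r_d$ and a $g^{k-1}_{d-e}$ on
a Brill--Noether general curve, so $\rho\ge 0$ and $\rho'\ge 0$. Together
with Propositions \ref{Pdim} and \ref{Pex}, this proves our main result.

\begin{theorem}\label{Main}
Let $X$ be a complex projective K3 surface with $\Pic X={\bf Z}H$, $H$ ample
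and $H^2=2g-2$. Let $B\subset|H|$ be the set of smooth curves.

\smallskip

\noindent
(i) For every $\mu=(a_1,\ldots,a_n)$ with sum $e$, the locus $\Sigma(B)$ is
empty or has pure dimension
$$
g+\rho(g,r,d)+n-f(r+1-e+f)\,.
$$

\noindent
(ii) For $\mu=(1^e)$, it is nonempty if and only if
$$
\rho(g,r,d)\ge 0\qquad\hbox{and}\qquad\rho(g,r-e+f,d-e)\ge 0\,.
$$
\end{theorem}

The secant planes obtained in this way are nondegenerate in the following
sense.

\begin{corollary}\label{Chon}
Assume $k\ge 2$ and $0<f<e$. At a general point of any component of
$\Sigma(B)$, the $q_i$ are distinct, $\dim V(-D)=k$, and both $(L,V)$ and
$(L(-D),V(-D))$ are base point free.
\end{corollary}
\proof
We apply Theorem \ref{Main}(i) with other parameters. Merging two points
lowers $\sigma$ by $1$. Replacing $(k,f)$ by $(k+1,f+1)$ lowers it by
$k+f+1$. A base point of $V(-D)$ can be added to $D$, which lowers it by
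$k-1$. Any remaining base point of $V$ is one of the $q_i$. Removing it once
from $L$ and from $D$, while keeping $q_i$ as a parameter, lowers $\sigma$
by $b$. So each excluded locus has dimension less than $g+\sigma$.
\qed

\begin{corollary}\label{Cgen}
For any $\mu$ and a general $C\in|H|$, the locus $\Sigma(C)$ is empty or has
pure dimension $\sigma$. For $j\ge 0$, the curves $C\in B$ with
$\dim\Sigma(C)\ge j$ form a closed set of codimension at least $j-\sigma$.
\end{corollary}
This is immediate from Theorem \ref{Main}(i). By semicontinuity and
(\ref{low}), it implies the dimension theorems of \cite{F1} and \cite{F2}.

\smallskip

\noindent
(For example, take the canonical series with $\mu=(g-1)$, $f=1$, or with
$\mu=(g+1)$, $f=2$. In both cases $\sigma=-1$. So a general curve in $|H|$
has only normal Weierstrass points.)

\begin{corollary}\label{CBN}
There is a Brill--Noether general curve of genus $g$ carrying a $g^r_d$ with
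an $e$-secant $(e-f-1)$-plane if and only if $\rho\ge 0$ and $\rho'\ge 0$.
In that case the universal secant locus over ${\cal M}_g$ has a component of
the expected dimension $3g-3+\sigma$, whose general curve is Brill--Noether
general.
\end{corollary}
\proof
Surfaces $X$ as above exist for every $g\ge 2$, so the first assertion
follows from Theorem \ref{Main}(ii). Take a point $z\in\Sigma(B)$ over $C$,
and let $K$ be the Kuranishi space of $C$. Near $z$, the locus $\Sigma(B)$
is $\Sigma(K)\times_KB$. It is therefore cut out in $\Sigma(K)\times B$ by
$3g-3$ equations. Theorem \ref{Main}(i) gives
$\dim_z\Sigma(K)\le 3g-3+\sigma$, and (\ref{low}) gives equality. Finally,
Brill--Noether generality is an open condition.
\qed

\begin{corollary}\label{Cslope}
Let $g\ge 3$, let $\mu$ be arbitrary, and assume $\sigma<0$. Let
$Z\subset{\cal M}_g$ be a prime divisor whose curves satisfy
$\Sigma(C)\ne\emptyset$. If its closure has class
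$\alpha\lambda-\sum\beta_i\delta_i$, then
$$
\alpha\ge\Bigl(6+\frac{12}{g+1}\Bigr)\beta_0\,.
$$
\end{corollary}
\proof
We follow \cite{FP}. On a Lefschetz pencil in $|H|$, the classes $\lambda$,
$\delta_0$ and $\delta_i$ ($i>0$) have degrees $g+1$, $6g+18$ and $0$. By
Corollary \ref{Cgen}, a general pencil is not contained in the closure of
$Z$. Hence $(g+1)\alpha-(6g+18)\beta_0\ge 0$.
\qed

Two questions are left open. We do not decide whether the secant loci are
smooth once the subspace $U$ is added to the data (cf. \cite{CL1}). And for
$\sigma<0$, we prove that the image of $\Sigma(B)$ in $B$ has codimension at
least $-\sigma$, but not that equality holds.

We close with some instances of Theorem \ref{Main} with $\rho=\rho'=0$. In
all rows but the first, the configuration does not exist on a curve with
general moduli.
$$
\begin{array}{c|c|l|c|c}
g & \hbox{series} & \hbox{configuration} & \sigma & \dim\Sigma(B)\\
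\hline
6 & g^2_6 & \hbox{double point} & 0 & 6\\
12 & g^2_{10} & \hbox{triple point} & -1 & 11\\
12 & g^3_{12} & \hbox{double point} & -1 & 11\\
12 & g^3_{12} & \hbox{5-secant line} & -1 & 11\\
16 & g^3_{15} & \hbox{6-secant line} & -2 & 14\\
r(r+1),\ r\ge 4 & g^r_{r(r+1)} & \hbox{double point} & 2-r & r^2+2
\end{array}
$$

\begin{thebibliography}{99}\small

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris,
\emph{Geometry of algebraic curves I,}
Springer, 1985.

\bibitem{CL1} A. Cela, C. Lian,
\emph{Complete quasimaps to ${\rm Bl}_{{\bf P}^s}({\bf P}^r)$,}
arXiv:2505.14672.

\bibitem{CL2} A. Cela, C. Lian,
\emph{Brill--Noether existence with secants,}
arXiv:2609.26713.

\bibitem{CM} M. Coppens, G. Martens,
\emph{Secant spaces and Clifford's theorem,}
Compositio Math. {\bf 78} (1991), 193--212.

\bibitem{C1} E. Cotterill,
\emph{Geometry of curves with exceptional secant planes: linear series along
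the general curve,}
arXiv:0706.2049.

\bibitem{C2} E. Cotterill,
\emph{Effective divisors on $\overline{\cal M}_g$ associated to curves with
exceptional secant planes,}
arXiv:1004.0327.

\bibitem{F1} G. Farkas,
\emph{Higher ramification and varieties of secant divisors on the generic
curve,}
J. London Math. Soc. {\bf 78} (2008), 418--440.

\bibitem{F2} G. Farkas,
\emph{Generalized de Jonqui\`eres divisors on generic curves,}
arXiv:2210.07843.

\bibitem{FP} G. Farkas, M. Popa,
\emph{Effective divisors on $\overline{\cal M}_g$, curves on K3 surfaces,
and the slope conjecture,}
J. Algebraic Geom. {\bf 14} (2005), 241--267.

\bibitem{HL} D. Huybrechts, M. Lehn,
\emph{The geometry of moduli spaces of sheaves,}
Second Edition, Cambridge Univ. Press, 2010.

\bibitem{La} R. Lazarsfeld,
\emph{Brill--Noether--Petri without degenerations,}
J. Differential Geom. {\bf 23} (1986), 299--307.

\bibitem{LC} M. Lelli-Chiesa,
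\emph{Generalized Lazarsfeld--Mukai bundles and a conjecture of Donagi and
Morrison,}
Adv. Math. {\bf 268} (2015), 529--563.

\bibitem{Ma} E. Markman,
\emph{Brill--Noether duality for moduli spaces of sheaves on K3 surfaces,}
J. Algebraic Geom. {\bf 10} (2001), 623--694.

\bibitem{Mu} S. Mukai,
\emph{Symplectic structure of the moduli space of sheaves on an abelian or
K3 surface,}
Invent. Math. {\bf 77} (1984), 101--116.

\bibitem{Mum} D. Mumford,
\emph{Rational equivalence of 0-cycles on surfaces,}
J. Math. Kyoto Univ. {\bf 9} (1969), 195--204.

\bibitem{U} M. Ungureanu,
\emph{Dimension theory and degenerations of de Jonqui\`eres divisors,}
arXiv:1612.03141.

\bibitem{Y} K. Yoshioka,
\emph{Some examples of Mukai's reflections on K3 surfaces,}
J. Reine Angew. Math. {\bf 515} (1999), 97--123.

\end{thebibliography}
\end{document}
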